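\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf Regular String Junctions with Prescribed\\[2mm] Charges and Scalars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which charges and asymptotic scalars are carried by the regular half-BPS supergravity solutions dual to junctions of $n$ two-dimensional CFTs, and by how many solutions. The geometries are $AdS_2\times S^2$ fibrations over a disc with $n$ asymptotic $AdS_3\times S^3$ regions. We allow any $n$ and any number of tensor multiplets. We show that an extremum of the known entropy function gives a regular geometry if and only if it is a non-degenerate local minimum. These minima are in one-to-one correspondence with flat immersed polygons obeying finitely many explicit inequalities.

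For three CFTs the inequalities reduce to the non-vanishing of one inner product, and the solution is unique. Pure Ramond-Ramond junctions are classified by bipartite trees and are counted for every $n$. The junctions whose entropy had previously been reduced to Calabi's diastasis turn out to be singular for all $n\geq3$. Finally, we express the boundary entropy through the physical parameters and obtain it in closed form for a family of D1/D5 junctions with three finite charges.
\end{abstract}

\tableofcontents

\section{Introduction}

A conformal junction joins several two-dimensional CFTs, each living on a half-line, at a point. After folding it becomes a boundary condition for the product theory \cite{BBDO}. It therefore has a boundary entropy \cite{AL}, which can be extracted from the entanglement entropy of a region containing the vertex \cite{CC}. The natural input in field theory is the list of CFTs to be joined. One then asks whether a junction exists, how many there are, and what their entropies are.

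In holography, interfaces and junctions are described by geometries of Janus type \cite{BGH}. Half-BPS solutions of type IIB supergravity with any number $n$ of $AdS_3\times S^3\times M_4$ regions, where $M_4$ is $T^4$ or $K3$, were constructed in \cite{CGK}. The entropy for $n=2$ was found in \cite{CGH}. Chiodaroli, Gutperle, Hung and Krym \cite{CGHK} observed that the number of moduli equals the number of charges and unattracted scalars, and computed the entropy for $n=3$ in terms of poles and residues. They were able to trade the moduli for the physical parameters only perturbatively, in two degeneration limits.

The solutions were extended to six-dimensional supergravity with $m$ tensor multiplets in \cite{CDGG}. There the conditions on a solution take the form of a quadratic constraint and an inequality, and both are solved in terms of auxiliary poles. The charges and scalars are again outputs of the construction. D'Hoker and Gutperle \cite{DG} then computed the entropy for all $n$, and found that the constraint is equivalent to extremizing the entropy at fixed charges and scalars. When all charges are orthogonal to all unattracted scalars, they reduced the entropy to Calabi's diastasis function, in line with a proposal of \cite{BBDR}. Extremization does not by itself account for the inequality. It thus leaves open whether a given set of CFTs is joined by any regular solution, and by how many.

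In this paper we answer both questions for all $n$ and $m$, with no assumption on the charges or scalars. We prove that the regular solutions are precisely the non-degenerate local minima of the entropy function. Our main result is a bijection between these minima and a finite set of planar polygons which can be listed directly from the physical parameters.

The proof regards a junction as a maximal surface in $\R^{2,m+1}$ bounded by null rays. Its closest mathematical precedent is the classification by Cos\'in and Ros \cite{CR} of Alexandrov-embedded genus zero minimal surfaces in $\R^3$ with coplanar catenoidal ends, which is the Euclidean counterpart of the case $m=0$. Immersed polygons with half-strip ends appear there and in \cite{Mazet}, and the duality with null boundaries is discussed in \cite{AF}. Existence theorems for maximal graphs were proved in codimension one in \cite{BS} and, for acausal boundaries, in any codimension in \cite{Li}. They do not cover our boundaries, which are null, unbounded and in general not acausal. One step of our argument adapts an induction of Bshouty, Lundberg and Weitsman \cite{BLW}.

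Section \ref{secrev} collects what we need about the solutions. Section \ref{sechess} relates regularity to the second variation of the entropy. The classification is stated and proved in Section \ref{secpoly}. In Section \ref{secex} we make it explicit for three-string junctions, pure Ramond-Ramond junctions and other special charges. Section \ref{secent} treats the boundary entropy, and Section \ref{secdisc} lists open questions. Three facts about polygons are proved in the appendix.

\section{Review of the half-BPS junction solutions}\label{secrev}

\subsection{Fields and regularity conditions}

We use the six-dimensional description of \cite{CDGG,DG}. Charges are vectors in $\R^{2,m}$, with signature $(++-\cdots-)$. The $i$-th asymptotic region, which we also call a lead, carries a charge $\mu_i$ and a vector $\kappa_i$ of unattracted scalars. They satisfy
\be\label{data}
\sum_{i=1}^n\mu_i=0,\qquad \mu_i^2>0,\qquad \kappa_i^2=1,\qquad \kappa_i\cdot\mu_i=0 .
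\ee
These are the physical parameters. The asymptotic scalars are specified by the positive plane spanned by $\mu_i$ and $\kappa_i$. The central charge is $c_i=6\pi^2\mu_i^2/G_N$, with $G_N$ the six-dimensional Newton constant.

We adjoin one more direction $e_0$, with $e_0^2=-1$, and introduce the null vectors $k_i=\kappa_i+e_0$. The Riemann surface $\Sigma$ is the upper half plane, with coordinate $z=x+iy$. Given real poles $x_1<\dots<x_n$ and residues $\gamma_i>0$, we set\footnote{In the notation of \cite{DG}, our $\Lambda$, $\gamma_i$ and $\kappa_i$ are $i(\Lambda+\sqrt2\,\partial H\,e_0)$, $\sqrt2\gamma_i$ and $\hat\kappa_i$.}
\be\label{Lambda}
\Lambda(z)=\sum_{i=1}^n\left(\frac{\gamma_ik_i}{(z-x_i)^2}+\frac{\mu_i}{z-x_i}\right),\qquad
H=\sqrt2\sum_{i=1}^n\frac{\gamma_i\,y}{|z-x_i|^2}.
\ee
These functions determine all fields. The metric is $f_1^2ds^2_{AdS_2}+f_2^2ds^2_{S^2}+\rho^2dzd\bar z$, with
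\be
f_1f_2=H,\qquad f_2^2\rho^2=\Lambda\cdot\bar\Lambda,\qquad f_1^2\rho^2=\Lambda\cdot\bar\Lambda+4|\partial_zH|^2 .
\ee
The fields form a regular half-BPS solution when \cite{CDGG,DG}
\be\label{reg}
\Lambda\cdot\Lambda=0,\qquad\qquad \Lambda\cdot\bar\Lambda>0\quad\text{for }y>0 .
\ee
Our problem is to solve (\ref{reg}) for $(x_i,\gamma_i)$. We identify solutions related by $SL(2,\R)$, so there are $2n-3$ unknowns. The cyclic order of the leads along $\partial\Sigma$ is an additional discrete choice, which we keep fixed until Section \ref{secex}.

The existence proof will pass through slightly more general data. By a \emph{contour} we mean vectors $\mu_i$ and $k_i\neq0$ in some $\R^{2,M}$ with
\be
\sum_i\mu_i=0,\qquad \mu_i^2>0,\qquad k_i^2=k_i\cdot\mu_i=0 .
\ee
For a contour, we call $\Lambda$ regular if (\ref{reg}) holds and $\Lambda\,dz$ has no zero on the real axis or at infinity. For physical parameters the last condition is automatic, as the $e_0$ component shows.

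We fix once and for all a positive plane in $\R^{2,m}$ and identify it with $\C$. Real vectors are then written $v=(v_+,v_-)\in\C\oplus\R^M$, with $v^2=|v_+|^2-|v_-|^2$. The span of $\mu_i$ and $k_i$ contains no vector of negative norm, so $k_{i+}/\mu_{i+}$ is not real. We will see in Section \ref{secmap} that in a regular solution its imaginary part has the same sign for all $i$. The scalars do not depend on the sign of $\kappa_i$, and reversing all these signs together amounts to the reflection $z\to-\bar z$. Hence we lose nothing by choosing the signs so that
\be\label{orient}
\Im\,(k_{i+}/\mu_{i+})>0,\qquad i=1,\dots,n .
\ee

\subsection{Relation to the type IIB solutions}\label{secdict}

The solutions of \cite{CGK,CGHK} are the case $m=2$ \cite{CDGG}. They are written in terms of meromorphic functions $A,B$ and harmonic functions $H$, $K=U+\bar U$ and $\tilde K=-i(U-\bar U)$. In a basis where $v^2=v^1v^4+v^2v^3$, the dictionary is
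\be
\Lambda\;\propto\;-\frac{\partial_zH}{B}\,\big(1,\,-iA,\,-iU,\,AU-B^2\big)+i\,\partial_zH\;e_0 .
\ee
Its residues reproduce the Page charges of \cite{CGHK} in the form
\be
\mu\;\propto\;(-4Q_{NS5},\,4Q_{D5},\,Q_{D1},\,-Q_{F1}).
\ee
For a lead with only Ramond-Ramond charges, the double pole gives
\be\label{kappaRR}
\kappa=\pm\frac{2}{r^2}\Big(1,\,-\chi,\,-C_K,\,\frac{r^4}{4}-\chi C_K\Big),\qquad \chi\,Q_{D1}+4C_KQ_{D5}=0 .
\ee
Here $r$ is the six-dimensional dilaton of \cite{CGHK}, $\chi$ is the axion and $C_K$ is the four-form potential on $M_4$.

\section{Regularity and the entropy function}\label{sechess}

With $x_{ij}=x_i-x_j$, the entropy function of \cite{DG} is, up to a constant,
\be\label{W}
W(x,\gamma)=-\sum_{i\neq j}\left(\frac{\gamma_i\gamma_j\,k_i\cdot k_j}{x_{ij}^2}+\frac{2\gamma_i\,k_i\cdot\mu_j}{x_{ij}}+\frac12\,\mu_i\cdot\mu_j\log\frac{x_{ij}^2}{\gamma_i\gamma_j}\right).
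\ee
It is invariant under $SL(2,\R)$, and we view it as a function of $2n-3$ variables. In this section we prove the following.

\begin{result}\label{rmin}
For any contour, $(x,\gamma)$ gives a regular solution if and only if it is a critical point of $W$ with positive definite Hessian.
\end{result}

\subsection{First and second variations}

Let $G_i(z)$ be $\Lambda(z)$ with the $i$-th term omitted. Differentiating (\ref{W}) gives
\begin{align}
-\gamma_i\,\partial W/\partial\gamma_i&=\mu_i^2+2\gamma_ik_i\cdot G_i(x_i),\label{dgamma}\\
-\partial W/\partial x_i&=2\mu_i\cdot G_i(x_i)+2\gamma_ik_i\cdot G_i'(x_i).
\end{align}
The right-hand sides are the coefficients of the double and simple poles of $\Lambda\cdot\Lambda$ at $x_i$, and there are no higher poles. Thus $dW=0$ is equivalent to $\Lambda\cdot\Lambda=0$, as found in \cite{DG}.

Let $\mathcal Q$ be the space of real rational functions which have at most double poles at the $x_i$, no other poles, and decay as $z^{-4}$. Its dimension is $2n-3$. We represent a variation by a real polynomial $v$ with $\delta x_i=v(x_i)$ and $\delta\gamma_i=\gamma_iv'(x_i)$. The pairing
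\be
\langle\varphi,v\rangle=\sum_i\Res_{z=x_i}v(z)\varphi(z)
\ee
vanishes on the generators $v=1,z,z^2$ of $SL(2,\R)$ and identifies $\mathcal Q$ with the cotangent space of the quotient. In this notation
\be
\delta W=-\langle\Lambda\cdot\Lambda,v\rangle,\qquad \delta\Lambda(z)=\sum_i\Res_{w=x_i}\frac{v(w)\Lambda(w)}{(z-w)^2}.
\ee
At a critical point the symmetric function $\Lambda(z)\cdot\Lambda(w)$ vanishes at $z=w$, and hence has a double zero there. Therefore
\be
R(z,w)=-\frac{\Lambda(z)\cdot\Lambda(w)}{(z-w)^2}
\ee
is a symmetric element of $\mathcal Q\otimes\mathcal Q$. Since $\delta(\Lambda\cdot\Lambda)(z)=-2\langle R(z,\cdot),v\rangle$, we find
\be\label{hess}
\delta^2W=2\,\langle R,v\otimes v\rangle,\qquad\qquad \Lambda\cdot\bar\Lambda=4y^2R(z,\bar z).
\ee
The same kernel thus controls the Hessian and the metric.

If the Hessian is positive definite, then $R=\sum_a\varphi_a(z)\varphi_a(w)$ for a basis $\varphi_a$ of $\mathcal Q$. The differentials $\varphi_a\,dz^2$ have no common zero on the Riemann sphere. It follows that $\Lambda\cdot\bar\Lambda>0$ for $y>0$ and that $\Lambda\,dz$ has no zero. This proves one direction of Result \ref{rmin}.

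\subsection{Positivity for regular solutions}

For the converse we use auxiliary poles, as in \cite{CDGG}. Let $\Lambda$ be regular. The polynomial $L(z)=\Lambda(z)\prod_i(z-x_i)^2$ has degree $2n-2$ and no real zero. We may assume $M\geq2$, by adding an unused direction if necessary. We can then pick a real null vector $\nu$ which is not parallel to $L(x)$ for any real $x$ and not orthogonal to the leading coefficient of $L$.

For $y>0$, the vectors $\Re\Lambda$ and $\Im\Lambda$ span a positive plane, whose orthogonal complement is negative definite. So $h=\nu\cdot\Lambda$ does not vanish there, and all $2n-2$ zeros $p_l$ of $\nu\cdot L$ are real. Choose a null vector $\nu'$ with $\nu\cdot\nu'=1$, and write
\be
\Lambda=h\,\big(\nu'+\xi-\tfrac12\xi^2\,\nu\big),\qquad
\Lambda(z)\cdot\Lambda(w)=-\tfrac12\,h(z)h(w)\big(\xi(z)-\xi(w)\big)^2 .
\ee
Here $\xi$ is a real rational function with values in the complement $\R^{1,M-1}$ of $\nu$ and $\nu'$. As $L(p_l)$ is not parallel to $\nu$, the function $\xi$ has a pole at $p_l$ whose order is that of the zero and whose leading coefficient is null.

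We have $\Lambda\cdot\bar\Lambda=2|h|^2(\Im\xi)^2$, so for $y>0$ the vector $\Im\xi$ stays in one of the two cones of positive norm. For every $\ell$ in that cone, $\ell\cdot\xi$ maps the upper half plane to itself, and so has only simple poles, with negative residues. Consequently the $p_l$ are distinct and
\be
\xi=\xi_0+\sum_{l=1}^{2n-2}\frac{\zeta_l}{p_l-z},
\ee
where the $\zeta_l$ are non-zero null vectors on the boundary of the same cone. They obey $\zeta_l\cdot\zeta_{l'}\geq0$, with equality only for parallel vectors. They are not all parallel, because $(\Im\xi)^2>0$. Substitution gives
\be
R(z,w)=\sum_{l<l'}(\zeta_l\cdot\zeta_{l'})\,\varphi_{ll'}(z)\varphi_{ll'}(w),\qquad \varphi_{ll'}=\frac{h(z)}{(z-p_l)(z-p_{l'})}\in\mathcal Q .
\ee
The graph which joins $l$ and $l'$ whenever $\zeta_l$ and $\zeta_{l'}$ are not parallel is connected. Since $\varphi_{ll'}$ is proportional to $h/(z-p_l)-h/(z-p_{l'})$, the functions appearing with positive coefficient span a space of dimension $2n-3$. Hence $R$ is positive definite, and by (\ref{hess}) so is the Hessian. This completes the proof of Result \ref{rmin}.

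\section{Junctions and polygons}\label{secpoly}

In general $W$ is neither convex nor bounded below, so Result \ref{rmin} does not tell us how many minima there are. We count them geometrically.

\subsection{The classification}

Choose points $P_a$, with the index taken modulo $n$, such that
\be
P_a-P_{a+1}=\mu_a .
\ee
The parallel null rays $P_i+tk_i$ and $P_{i+1}+tk_i$, $t\geq0$, can be thought of as meeting at a vertex at infinity, the \emph{end} $\infty_i$. Together the rays form a $2n$-gon with vertices
\be
P_1,\ \infty_1,\ P_2,\ \infty_2,\ \dots,\ P_n,\ \infty_n .
\ee
Consider a triangulation of this abstract $2n$-gon by diagonals, none of which joins two ends. Project each triangle to $\C$. A triangle with vertices $P_a,P_b,\infty_i$ becomes the half-strip swept out by the segment $P_{a+}P_{b+}$ in the direction $k_{i+}$.

Suppose that every projected triangle is non-degenerate and counterclockwise when its vertices are read in cyclic order. Gluing the triangles then produces a flat disc $\Omega$ immersed in $\C$, possibly with overlaps. We call $\Omega$ a \emph{filling}, and we include its boundary in it. Two fillings are identified if they differ by an isometry which preserves the labels and the map to $\C$. There are finitely many fillings.

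A \emph{chord} is a path in $\Omega$ between two vertices which runs monotonically along a straight line in $\C$. It is allowed to touch the boundary. We call a filling \emph{spacelike} if
\begin{align}
(P_a-P_b)^2&>0\qquad\text{whenever a chord joins $P_a$ to $P_b$, $a\neq b$,}\label{PP}\\
k_i\cdot(P_i-P_a)&>0\qquad\text{whenever a chord joins $P_a$ to $\infty_i$, $a\neq i,i+1$.}\label{Pinf}
\end{align}
In terms of physical parameters, the two left-hand sides are $(\mu_a+\dots+\mu_{b-1})^2$ and $\kappa_i\cdot(\mu_{i+1}+\dots+\mu_{a-1})$.

\begin{result}\label{rmain}
Fix $n\geq2$, $m\geq0$ and cyclically ordered physical parameters obeying (\ref{data}) and (\ref{orient}). The regular solutions with these parameters, up to $SL(2,\R)$, are in one-to-one correspondence with the spacelike fillings. This holds for every choice of the plane of projection.
\end{result}

We first attach a spacelike filling to each solution and show that it determines the solution. We then obtain every spacelike filling by a continuity argument.

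\subsection{The polygon of a solution}\label{secmap}

This subsection applies to any contour. Define the harmonic map
\be\label{X}
X(z)=P_1+\frac1\pi\sum_i\left(\frac{\gamma_ik_i\,y}{|z-x_i|^2}+\mu_i\arg(z-x_i)\right),\qquad dX=\frac1\pi\Im(\Lambda\,dz).
\ee
It equals $P_a$ on the boundary arc between $x_{a-1}$ and $x_a$. The conditions (\ref{reg}) say that $X$ is a conformal immersion with positive definite induced metric, so that its image is a maximal surface. In particular $X_+$ is a local diffeomorphism. Its Jacobian is $(|g(z)|^2-|g(\bar z)|^2)/4\pi^2$, where
\be\label{g}
g(z)=\sum_i\left(\frac{\gamma_ik_{i+}}{(z-x_i)^2}+\frac{\mu_{i+}}{z-x_i}\right).
\ee
Near $x_i$ the Jacobian has the sign of $\Im(k_{i+}/\mu_{i+})$, so these signs agree, as claimed earlier. With the choice (\ref{orient}), $g$ has no zero for $y>0$. A real zero of $g\,dz$ would be a zero of the null vector $\Lambda\,dz$. Thus all zeros of $g\,dz$ lie in the open lower half plane. We call such a $g$ \emph{stable}.

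Now let $g$ be any stable function of the form (\ref{g}). Factoring its numerator shows that $|g(\bar z)|<|g(z)|$ for $y>0$, and that the argument of the numerator has non-zero derivative along the real axis (compare \cite{SS}). So $X_+$ is a local diffeomorphism, and we give $\Sigma$ the flat metric pulled back by it. Two kinds of chart describe the boundary of this flat surface.

Near a point of the $a$-th arc, $\pi(X_+-P_{a+})=y\,(g(x)+O(y))$. The polar coordinates of $X_+$ around $P_{a+}$ are therefore analytic coordinates on $\Sigma$ up to $y=0$. A neighbourhood of the arc is a sector with tip $P_a$.

Near a pole we put $z=x_i+re^{i\theta}$ and find
\be
\pi(X-P_{i+1})=\theta\,\mu_i+\frac{\gamma_i\sin\theta}{r}\,k_i+r\sin\theta\;\mathcal G(r,\theta),
\ee
where $\mathcal G=G_i(x_i)+O(r)$ is analytic up to $r=0$. Write $\mathcal G_+=\alpha\mu_{i+}+\beta k_{i+}$ with $\alpha,\beta$ real. Then
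\be\label{strip}
\pi(X-P_{i+1})=s\,\mu_i+t\,k_i+N,\qquad N_+=0,
\ee
where
\be
s=\theta+\alpha r\sin\theta,\qquad t=\Big(\frac{\gamma_i}{r}+\beta r\Big)\sin\theta,\qquad N=r\sin\theta\,(\mathcal G-\alpha\mu_i-\beta k_i).
\ee
The function $\eta=(\sin s)/t=r/\gamma_i+O(r^2)$ is analytic. So $(s,\eta)$ are analytic coordinates for $0\leq s\leq\pi$ and $0\leq\eta<\eta_0$. A neighbourhood of the pole is the part $t>(\sin s)/\eta_0$ of a half-strip bounded by the two projected rays.

These charts show that the completion of $\Sigma$ is a flat immersed disc bounded by the projected $2n$-gon. It can be triangulated (Appendix \ref{apptri}), and so it is a filling $\Omega$. It does not change when $(x,\gamma)$ is varied with $g$ remaining stable (Appendix \ref{apprigid}).

For a regular solution, the surface $X$ is the graph of a map $\psi=X_-:\Omega\to\R^M$. In the interior, $D\psi$ has operator norm less than one. By (\ref{strip}), the boundary of the graph consists of the null rays. Each component of $\partial\Omega$ contains just one finite vertex, so every chord appearing in (\ref{PP}) or (\ref{Pinf}) passes through the interior.

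Integrating $D\psi$ along a finite chord now gives (\ref{PP}). Along a chord running to $\infty_i$, the function $k_i\cdot(X-P_i)$ has derivative $|k_{i+}|^2-k_{i-}^{T}D\psi\,k_{i+}$. It is therefore non-decreasing, and strictly increasing in the interior. By (\ref{strip}) it tends to zero at the end. Hence it is negative at $P_a$, which is (\ref{Pinf}). The filling of a regular solution is spacelike.

\subsection{Uniqueness}

Let $\psi$ and $\tilde\psi$ describe two regular solutions with the same contour and the same filling. Let $*$ and $\tilde*$ be the Hodge operators of their induced metrics. The forms $*d\psi=-\Re(\Lambda_-dz)/\pi$ and $\tilde*d\tilde\psi$ are closed. Hence
\be
\omega=(\psi-\tilde\psi)^T(*d\psi-\tilde*d\tilde\psi)
\ee
satisfies
\be
d\omega=-\big(\mathcal L'(D\psi)-\mathcal L'(D\tilde\psi)\big)\big[D\psi-D\tilde\psi\big]\;d^2X_+,\qquad \mathcal L(F)=\sqrt{\det(1-F^TF)} .
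\ee
The area density $\mathcal L$ is strictly concave on matrices $F$ of norm less than one. Indeed, $F^TF$ is strictly convex in the matrix order, and $\sqrt{\det}$ is concave and strictly increasing on positive $2\times2$ matrices. So $d\omega\geq0$, with equality only where $D\psi=D\tilde\psi$.

We apply Stokes' theorem, cutting off each end at a small value of $\eta$. The boundary charts above are defined by $\Omega$ alone, and both solutions are analytic in them. The arcs do not contribute, since $\psi=\tilde\psi$ there. At the $i$-th end, the vanishing of (\ref{dgamma}) gives
\be
N=O(\eta),\qquad k_i\cdot N=-\tfrac12\,\mu_i^2\,\eta\sin s+O(\eta^2).
\ee
The displayed term is the same for both solutions. Thus $\psi-\tilde\psi=O(\eta)$ and $k_{i-}^T(\psi-\tilde\psi)=O(\eta^2)$. Along the cut $dz=O(\eta)ds$, so both $*d\psi$ and $\tilde*d\tilde\psi$ have the form $(k_{i-}O(1/\eta)+O(1))\,ds$. The boundary term is $O(\eta)$ and vanishes in the limit.

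We conclude that $\psi=\tilde\psi$. The two solutions are conformal parameterizations of one surface, and so they differ by an element of $SL(2,\R)$.

\subsection{Existence}\label{secexist}

Let $\Omega$ be a spacelike filling for the given physical parameters. In Appendix \ref{appear} we construct $(x,\gamma)$ for which $g$ is stable and has filling $\Omega$. These values need not solve (\ref{reg}), but they do solve it for another contour with the same projection.

To see this, write $g=g_1g_2/\Pi$, where $\Pi=\prod_i(z-x_i)^2$ and $g_1,g_2$ are non-constant polynomials. Denote conjugation of coefficients by a star, and put $\hat g=g_1g_2^*/\Pi$. The real rational function
\be
\Lambda^0=\Big(\frac{g+g^*}{2},\ \frac{g-g^*}{2i};\ \frac{\hat g+\hat g^*}{2},\ \frac{\hat g-\hat g^*}{2i}\Big)
\ee
is null in signature $(2,2)$, and $\Lambda^0dz$ has no real zero. For $y>0$ it obeys
\be
2|\Pi|^2\,\Lambda^0\cdot\bar\Lambda^0=\big(|g_1|^2-|g_1^*|^2\big)\big(|g_2|^2-|g_2^*|^2\big)>0 .
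\ee
It has the form (\ref{Lambda}) with vectors $k_i^0,\mu_i^0$ that project to $k_{i+},\mu_{i+}$. The null condition gives $(k_i^0)^2=k_i^0\cdot\mu_i^0=0$. The proof of Result \ref{rmin} did not use the sign of $\mu_i^2$, so it also gives $(\mu_i^0)^2=\gamma_i^2\,\partial^2W/\partial\gamma_i^2>0$. Thus $\Lambda^0$ is a regular solution for a contour, and by Section \ref{secmap} the filling $\Omega$ is spacelike for that contour.

For $0\leq\lambda\leq1$ we interpolate in $\C\oplus\R^{m+1}\oplus\R^2$,
\be
k_i^\lambda=\big(k_{i+},\sqrt\lambda\,k_{i-},\sqrt{1-\lambda}\,k^0_{i-}\big),\qquad
\mu_i^\lambda=\big(\mu_{i+},\sqrt\lambda\,\mu_{i-},\sqrt{1-\lambda}\,\mu^0_{i-}\big).
\ee
The projection does not depend on $\lambda$, and all inner products are affine in $\lambda$. We therefore have a contour for every $\lambda$, and $\Omega$ is spacelike for all of them.

Consider the set of $\lambda$ for which there is a regular solution with filling $\Omega$. It contains $\lambda=0$. It is open, because $W$ is affine in $\lambda$, a non-degenerate minimum persists under small changes of $W$, and the filling is locally constant. The next subsection shows that the set is closed. It then contains $\lambda=1$, which proves Result \ref{rmain}.

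\subsection{Absence of degeneration limits}\label{secdeg}

Take a sequence of regular solutions with filling $\Omega$ and $\lambda\to\lambda_*>0$. We must show that poles do not collide and that residues stay finite and non-zero. We drop the superscript $\lambda$ and pass to subsequences freely.

Fix an interior point $o\in\Omega$ whose projection lies on none of the lines $P_{a+}+\R k_{i+}$. Each solution gives a map $\Phi:\Sigma\to\Omega$ which covers $X_+$. We use $SL(2,\R)$ to arrange that $\Phi(\sqrt{-1})=o$ and that all poles have finite limits. The maps $\psi$ are $1$-Lipschitz, so $X(\sqrt{-1})-P_1$ is bounded. Its $e_0$ component is $\sqrt\lambda\sum_i\gamma_i/\pi(1+x_i^2)$. Hence the $\gamma_i$ have finite limits too.

It follows that $\Lambda$ converges to a null rational function. By the Arzel\`a-Ascoli theorem, $\psi$ converges on $\Omega$ to a $1$-Lipschitz map, and $\Phi$ converges on the closed half plane away from the limiting poles. From now on $\Lambda$, $X$, $\psi$ and $\Phi$ denote these limits.

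Let $x_a,\dots,x_{b-1}$ be the poles which converge to a given point $x_*$. The case $a=b$ means that all $n$ poles do. With $z=x_*+re^{i\theta}$ we have
\be\label{cluster}
\pi(X-P_b)=\frac{\sin\theta}{r}\,k_*+\theta\,(P_a-P_b)+O(r\sin\theta),\qquad k_*=\gamma_ak_a+\dots+\gamma_{b-1}k_{b-1}.
\ee

Suppose first that $k_*=0$. If $a=b$, then $X$ is the constant $P_a$, contrary to the choice of $o$. If $a\neq b$, the null condition gives $(P_a-P_b)^2=0$. But $\Phi$ maps the half circles of radius $r$ to paths from $P_b$ to $P_a$, and by (\ref{cluster}) these paths converge to a chord as $r\to0$. This contradicts (\ref{PP}).

So $k_*\neq0$. The null condition gives $k_*^2=0$, and in particular $k_{*+}\neq0$. The disc $(\sin\theta)/r>T$ is connected, and $|X_+|$ is uniformly large on it for large $T$. Hence $\Phi$ maps it into the half-strip of a single end $\infty_i$.

On the segments $z=x_*-\epsilon+i\epsilon^2\tau$, with $\tau\geq0$ bounded, $X$ tends to $P_a+\tau k_*/\pi$ as $\epsilon\to0$, together with its $\tau$-derivative. The images of these segments therefore converge to a chord from $P_a$ to $\infty_i$, over which the graph of $\psi$ is the ray $P_a+\tau k_*/\pi$. In particular $k_{*+}=\sigma k_{i+}$ with $\sigma>0$. The graph also contains the boundary ray $P_i+\tau'k_i$. Since $\psi$ is $1$-Lipschitz and the half-strip is convex,
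\be
\big(P_a-P_i+\tau k_*/\pi-\tau'k_i\big)^2\geq0\qquad\text{for all large }\tau,\tau' .
\ee
Taking $\tau'=\sigma\tau/\pi\to\infty$ gives $k_*=\sigma k_i$. The left-hand side is then affine in $\sigma\tau/\pi-\tau'$, which takes all real values, so $k_i\cdot(P_i-P_a)=0$. By (\ref{Pinf}), $a$ equals $i$ or $i+1$. The segments at $x_*+\epsilon$ give the same conclusion for $b$.

If $a=b$, the image of $X$ lies on the line $P_a+\R k_i$, contrary to the choice of $o$. If $(a,b)=(i+1,i)$, every pole except $x_i$ converges to $x_*$, and
\be
\Lambda=\left(\frac{\sigma}{(z-x_*)^2}+\frac{\gamma_i}{(z-x_i)^2}\right)k_i+\left(\frac1{z-x_i}-\frac1{z-x_*}\right)\mu_i .
\ee
This is not null. Only $(a,b)=(i,i+1)$ remains. Thus the limiting poles are distinct and the limiting residues are positive.

It remains to check that the limit is regular. The $e_0$ component excludes real zeros, and $\Lambda\cdot\bar\Lambda\geq0$. If equality held at an interior point $z_0$, some real null vector $\nu\neq0$ would be orthogonal to $\Lambda(z_0)$. Along the sequence, $\nu\cdot\Lambda$ has no zero for $y>0$, so by Hurwitz's theorem it would vanish identically in the limit. Then $\nu$ would be orthogonal to $\mu_1$ and $k_1$. The complement of $\mu_1$ is Lorentzian, so $\nu$ would be parallel to $k_1$. This gives $k_1\cdot G_1=0$, which is incompatible with the vanishing of (\ref{dgamma}).

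The limit is therefore regular. Its filling is $\Omega$, because the filling is locally constant. This completes the proof of Result \ref{rmain}.

\section{Junctions in terms of physical parameters}\label{secex}

We now apply the classification. Unless an order is specified, we count the solutions for all cyclic orders of the leads together.

\subsection{The three-string junction}

\begin{result}\label{rthree}
Let $n=3$, and label the leads so that $c_3\geq c_1,c_2$. A regular solution exists if and only if $\kappa_3\cdot\mu_1\neq0$, and it is then unique. Its cyclic order is $(1,2,3)$ if $\kappa_3\cdot\mu_1>0$, and $(2,1,3)$ if $\kappa_3\cdot\mu_1<0$.
\end{result}

Since $\kappa_3\cdot\mu_2=-\kappa_3\cdot\mu_1$, it is enough to treat the order $(1,2,3)$. Condition (\ref{PP}) holds automatically. Condition (\ref{Pinf}) involves only the vertex $P_{i+2}$ opposite to $\infty_i$, and its left-hand side is
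\be
b_i=\kappa_i\cdot\mu_{i+1}.
\ee
We project on the plane spanned by $\mu_3$ and $\kappa_3$. The triangle $P_1P_2P_3$ is then counterclockwise exactly when $b_3>0$.

Let $i$ be $1$ or $2$, and suppose that the line through $P_{i+2}$ parallel to $k_i$ meets the side $P_iP_{i+1}$ in projection. We claim that $b_i$ has the sign of $b_3$. By assumption there is a point $Y$ on that side with $(Y-P_{i+2})_+=\sigma k_{i+}$. Because $k_{i+}$ points to the right of the side, $\sigma$ has the sign of $b_3$. The ordering of the central charges gives $\mu_1\cdot\mu_3<0$ and $\mu_2\cdot\mu_3<0$. So $Y-P_{i+2}$, which is a convex combination of $\mu_2$ and $-\mu_3$ or of $-\mu_1$ and $\mu_3$, has positive norm. By the Cauchy-Schwarz inequality, $b_i=k_i\cdot(Y-P_{i+2})$ has the sign of $\sigma$, as claimed.

The hexagon has four allowed triangulations. One consists of the triangle $P_1P_2P_3$ and three half-strips. Each of the others contains one diagonal from $P_{i+2}$ to $\infty_i$. The first gives a filling only if $b_3>0$. The others give a spacelike filling only if $b_i>0$, which by the claim again forces $b_3>0$. In that case the two half-strips at $\infty_i$ together make up the triangle and the half-strip over its $i$-th side, so the filling coincides with the first one.

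Conversely, if $b_3>0$ the first filling exists. It obeys (\ref{Pinf}) for $i=3$ by assumption and for $i=1,2$ by the claim. This proves Result \ref{rthree}.

\subsection{Pure Ramond-Ramond junctions}

If the NS5 and F1 charges vanish, all $\mu_i$ lie in one Lorentzian plane. We call a charge positive if $Q_{D1}$ and $Q_{D5}$ are both positive, and negative if both are negative. Every lead is of one of these two types. For a lead with charges $Q$ and any other Ramond-Ramond charge $q$, Equation (\ref{kappaRR}) gives
\be\label{kq}
\kappa\cdot q\;\propto\;\chi\,(Q_{D1}q_{D5}-Q_{D5}q_{D1}),
\ee
with a non-zero factor independent of $q$. Result \ref{rthree} therefore says that \emph{a Ramond-Ramond three-junction exists if and only if the ratios $Q_{D1}/Q_{D5}$ are not all equal and the axion is non-zero in the lead of largest central charge}. The dilatons and the other two axions are arbitrary. The need for an axion and for unequal ratios was noticed in \cite{CGHK} in the probe limit. We see that both conditions are exact, and that there are no others.

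For general $n$, consider trees whose nodes are the $n$ leads and in which each edge joins a positive lead to a negative one. On such a tree the equations $\mu_i=\pm\sum_{e\ni i}q_e$, with the sign given by the type of the lead, determine a charge $q_e$ for each edge. We call the tree \emph{allowed} if every $q_e$ is positive. Let $d_i$ be the number of edges at the lead $i$.

\begin{result}\label{rRR}
The regular pure Ramond-Ramond solutions correspond one-to-one to allowed trees together with an ordering $e_1,\dots,e_{d_i}$ of the edges at each lead such that
\be\label{partial}
\pm\,\kappa_i\cdot(q_{e_1}+\dots+q_{e_l})>0,\qquad 0<l<d_i .
\ee
If none of these sums vanishes for any ordering, the number of solutions is
\be\label{count}
\sum_{\text{\rm allowed trees}}\ \prod_{i=1}^n(d_i-1)!\ .
\ee
\end{result}

To prove this, we project on a plane spanned by a positive charge and a vector of positive norm orthogonal to the plane of Ramond-Ramond charges. All $P_a$ then project to one line, so every triangle of a filling is a half-strip. The half-strips at $\infty_i$ form a fan, whose base is a chain of finite diagonals running monotonically from $P_i$ to $P_{i+1}$. By (\ref{orient}), the fans of positive and negative leads lie on opposite sides of the line.

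The finite diagonals thus cut the disc into $n$ fans, and the dual graph is a tree of the kind described. The difference of the end points of a diagonal is $\pm q_e$, and the base of each fan orders the edges at that lead. Conversely, fans can be glued according to any tree with orderings. This produces a disc and with it a cyclic order of the leads. The filling determines the tree and the orderings, since the finite diagonals are exactly the part of $\Omega$ lying over the line.

A finite chord is a monotone chain of finite diagonals. Sums of positive charges are positive, so (\ref{PP}) says precisely that the tree is allowed. A chord to $\infty_i$ leaves the line at once, and so it starts on the base of the $i$-th fan. Hence (\ref{Pinf}) becomes (\ref{partial}).

Finally, the $d_i$ numbers $\pm\kappa_i\cdot q_e$ add up to zero. Among the cyclic rotations of any ordering, exactly one has positive partial sums, namely the one that starts just after the unique minimum of the partial sums. This gives (\ref{count}).

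The count does not depend on the scalars, and it can be zero. Take two positive leads with $(Q_{D1},Q_{D5})=(3,1)$ and $(1,3)$, and two negative leads with charges $(-2,-2)$. Every tree is a path whose middle edge has charge $\pm(1,-1)$. No choice of scalars gives a regular solution.

\subsection{Other special charges}

The reduction of the junction entropy to diastasis functions in \cite{DG} assumes that $\kappa_i\cdot\mu_j=0$ for all $i$ and $j$. This includes the case of parallel charges.

\begin{result}\label{rnogo}
If $n\geq3$ and $\kappa_i\cdot\mu_j=0$ for all $i,j$, there is no regular solution.
\end{result}

Indeed, under projection on the plane of $\mu_1$ and $\kappa_1$ the points $P_a$ become collinear. All $2n-2$ triangles of a filling are then half-strips. Since $2n-2>n$, two of them share an end, so some diagonal runs to that end. It violates (\ref{Pinf}). The extrema of the entropy for such parameters solve the first condition in (\ref{reg}), but never the second.

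Suppose instead that $n\geq3$ and that the charges lie in a positive plane, on which we project. Then (\ref{PP}) is automatic, and (\ref{Pinf}) says that any vertex joined to $\infty_i$ by a chord lies strictly behind the side $P_iP_{i+1}$. By the sweep of Appendix \ref{apptri}, this holds exactly when every side $P_iP_{i+1}$ is a diagonal. The solutions therefore correspond to the immersed discs bounded counterclockwise by the polygon $P_1\cdots P_n$, for any values of the scalars. For $m=0$ this is the counterpart of the theorem of \cite{CR}.

For example, the charges $(4,0)$, $(-1,3)$, $(-3,1)$, $(0,-4)$ form a convex quadrilateral. Exchanging the middle two gives a non-convex one, and both yield regular solutions. Unlike for $n=3$, the charges and scalars of four leads need not determine the junction.

\section{Boundary entropy}\label{secent}

\subsection{General junctions}

Consider the region which extends a distance $z_0$ into every lead. Its holographic entanglement entropy \cite{RT}, with cutoff $\epsilon$, was found in \cite{DG} to be
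\be
S=\frac{\pi^2}{G_N}\Big(W+\sum_i\mu_i^2\log\frac{|\mu_i|\,z_0}{2\epsilon}\Big),\qquad |\mu_i|=\sqrt{\mu_i^2}.
\ee
We define $S_{\rm bdy}$ by subtracting $\sum_i\frac{c_i}{6}\big(\log\frac{z_0}{\epsilon}+\frac12\big)$. The constant is a rescaling of the cutoff which makes $S_{\rm bdy}$ vanish for $AdS_3\times S^3$. The sum of the equations (\ref{dgamma}) eliminates the terms $k_i\cdot k_j$, and leaves
\be\label{Sbdy}
S_{\rm bdy}=-\frac{\pi^2}{G_N}\sum_{i\neq j}\left(\frac{\gamma_i\,\kappa_i\cdot\mu_j}{x_{ij}}+\frac12\,\mu_i\cdot\mu_j\log\frac{|\mu_i||\mu_j|\,x_{ij}^2}{4\gamma_i\gamma_j}\right).
\ee
Results \ref{rmin} and \ref{rmain} tell us where to evaluate this expression, namely at the one minimum of $W$ belonging to each spacelike filling. These minima are non-degenerate. The physical parameters are therefore local coordinates everywhere on the space of regular solutions, and $S_{\rm bdy}$ is real analytic in them.

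For $n=3$, choose the labels of the first two leads so that $b_3>0$. Set $D_{ij}=1-\kappa_i\cdot\kappa_j$, and use the invariants $u_i=\gamma_i|x_{jl}/(x_{ij}x_{il})|$, where $\{i,j,l\}=\{1,2,3\}$. Then
\be
W=2\sum_{i<j}D_{ij}u_iu_j+\sum_i\big(2b_iu_i-\mu_i^2\log u_i\big).
\ee
By Results \ref{rmin} and \ref{rthree}, the three equations
\be\label{quad}
2u_i\Big(b_i+\sum_jD_{ij}u_j\Big)=\mu_i^2
\ee
have exactly one positive solution for which the matrix $\mu_i^2\delta_{ij}+2D_{ij}u_iu_j$ is positive definite. In terms of this solution, the entropy of every regular three-junction is
\be\label{Sthree}
S_{\rm bdy}=\sum_{i=1}^3\frac{c_i}{6}\left(\log\frac{|\mu_i|}{2u_i}+\frac{b_iu_i}{\mu_i^2}\right).
\ee

\subsection{A family of D1/D5 junctions}

Let two leads with positive, non-proportional charges $(Q_{D1},Q_{D5})$ and $(q_{D1},q_{D5})$ merge into a third, and let $\chi_1=\chi_2=0$. Then $b_1=b_2=0$. Equation (\ref{Sthree}) does not depend on the normalization of the $\mu_i$, so we may take $\mu^2=Q_{D1}Q_{D5}$. From (\ref{kappaRR}),
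\be
b_3=\frac{\hat\chi\,|Q_{D1}q_{D5}-q_{D1}Q_{D5}|}{2r_3^2\,|\mu_3|},\qquad \hat\chi=|\chi_3|\sqrt{\frac{Q_{D1}+q_{D1}}{Q_{D5}+q_{D5}}},\qquad D_{12}=-\frac{(r_1^2-r_2^2)^2}{2r_1^2r_2^2}.
\ee
Subtracting the first two equations (\ref{quad}) from the third gives
\be\label{nonlog}
b_3u_3=\mu_1\cdot\mu_2+2D_{12}u_1u_2 .
\ee

For $r_1=r_2=r$ we have $D_{12}=0$ and $D_{13}=D_{23}=((r^2+r_3^2)^2+\hat\chi^2)/2r^2r_3^2$. The solution is $u_3=\mu_1\cdot\mu_2/b_3$ and $u_j=\mu_j^2/(2D_{13}u_3)$ for $j=1,2$. The entropy is
\begin{align}
S_{\rm bdy}={}&\frac{c_1+c_2}{6}\log\frac{(r^2+r_3^2)^2+\hat\chi^2}{4r^2r_3^2}+\frac{c_1}{12}\log\frac{c_3}{c_1}+\frac{c_2}{12}\log\frac{c_3}{c_2}\nonumber\\
&+\frac{c_3-c_1-c_2}{6}\left[\frac12+\log\left(\frac{\hat\chi}{2r_3^2}\,\frac{|Q_{D1}q_{D5}-q_{D1}Q_{D5}|}{Q_{D1}q_{D5}+q_{D1}Q_{D5}}\right)\right].\label{Sexact}
\end{align}
This formula is exact in the charges. When $q$ is small, it reproduces the logarithms of the probe limit of \cite{CGHK}, with the third lead as their region at $z=0$. As $\chi_3\to0$ we have $u_1,u_2\propto\chi_3$ and $u_3\propto1/\chi_3$, which is the scaling of the residues in their doubly-degenerate limit. The axion can be small in that limit, but not zero.

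It was suggested in \cite{CGHK} that the non-logarithmic part of the three-junction entropy might depend only on the charges and be non-universal. In this family that part is proportional to (\ref{nonlog}), which changes at fixed charges as soon as $r_1\neq r_2$. It therefore depends on the scalars and cannot be absorbed in the cutoff.

\section{Discussion}\label{secdisc}

We have reduced the existence and the number of regular half-BPS junctions with given charges and scalars to a finite problem in plane geometry. Each solution can then be located as a non-degenerate local minimum of the explicit function (\ref{W}). In general the poles and residues remain algebraic functions of the physical parameters, and we have given them in closed form only for the family leading to (\ref{Sexact}).

Our results concern classical supergravity with $\Sigma$ a disc and with $AdS_3\times S^3$ asymptotics only. The absence of such a solution does not rule out a superconformal junction whose dual has brane sources, other kinds of asymptotic regions, or another topology. Extending the classification to those cases is a natural next step.

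The trees of Result \ref{rRR} suggest a field theory interpretation which we have not established. Each D1/D5 system appears to split into bound states of charges $q_e$, and each of these continues into one other lead. By (\ref{kq}), the inequalities (\ref{partial}) compare D1/D5 ratios in the manner of a stability condition, with the sign of the axion selecting the chamber. The count (\ref{count}) and the entropy (\ref{Sexact}) give concrete predictions against which a CFT construction could be tested.

\appendix

\section{Details on the polygons}

In this appendix everything takes place in the plane, and we omit the subscript $+$. A \emph{polygon} is a flat disc immersed in $\C$ and bounded by finitely many segments and rays. The rays come in parallel pairs bounding half-strips, which are the ends. Every end is adjacent to two finite vertices.

\subsection{Triangulation}\label{apptri}

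Choose an end. If there is none, choose a finite vertex with angle less than $\pi$, which can be found over any extreme point of the image in $\C$. Let $P$ and $P'$ be the neighbours of the chosen vertex. Push a segment parallel to $PP'$ inwards from that vertex, keeping its end points on the two adjacent edges.

The edges are straight and do not cross in the polygon, so the first contact of the open segment with the boundary includes a vertex. If such a contact occurs before or upon reaching $PP'$, that vertex is joined to the chosen one by a diagonal. Otherwise $PP'$ is a diagonal, or the polygon is a triangle. We cut along the diagonal and use induction on the number of vertices. No diagonal between two ends is ever produced.

\subsection{Rigidity}\label{apprigid}

We extend (\ref{X}) and (\ref{g}) to general polygons by allowing $\gamma_i=0$. A finite edge from $P$ to $P'$ then corresponds to a simple pole with residue $\mu=P-P'$. The chart (\ref{strip}) has an analogue at such a pole. Take any $k$ transverse to $\mu$, so that $t=\beta r\sin\theta$. Stability gives $\beta\neq0$ at $r=0$, and the coordinates are $s$ and $\eta=|t|/\sin s$. Thus every stable $g$ defines a polygon.

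Consider a smooth path of $(x,\gamma)$ along which $g$ is stable and the vertices are fixed. Replace each pole by a half circle, so that $\Sigma$ becomes a compact surface with corners. In the interior there is a unique time-dependent vector field whose flow keeps $X$ constant. In every boundary chart, $X$ is a function of the coordinates which does not depend on the time. The flow therefore keeps these coordinates constant, and extends smoothly to the compact surface, preserving its boundary. Integrating it identifies the polygons at the two ends of the path.

\subsection{Every polygon comes from a stable function}\label{appear}

We show that every polygon $\Omega$ is the polygon of a stable $g$. We add one triangle at a time, as was done for bounded embedded polygons in \cite{BLW}. A polygon with $v$ vertices has $v-2$ triangles, and $g\,dz$ has $v$ poles counted with multiplicity, hence $v-2$ zeros. Each new triangle must supply one new zero in the lower half plane.

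If $\Omega$ is not a triangle, remove a triangle which has two sides on the boundary. Let $\Omega_0$ be what remains, and let $g_0$ be a stable function for it. The removed triangle is attached along an edge of $\Omega_0$. We place the pole belonging to this edge at $z=0$. For small $\delta>0$ we define $g_\delta$ in one of three ways.

\begin{enumerate}
\item A finite edge with residue $\mu$ is replaced by an end with direction $k$. We add $\delta k/z^2$ to $g_0$. The new zero is at $z=-\delta k/\mu+o(\delta)$. The triangle is counterclockwise when $\Im(k/\mu)>0$.

\item A finite edge is replaced by two, with residues $\mu'+\mu''=\mu$. We replace $\mu/z$ by $\mu'/z+\mu''/(z-\delta)$. The new zero is at $z=\delta\mu'/\mu+o(\delta)$. The triangle is counterclockwise when $\Im(\mu''/\mu')>0$.

\item One ray of an end, with double pole $\gamma k/z^2$, is replaced by a finite edge of residue $\mu'$ and a parallel ray. We add $\mu'/(z\pm\delta)-\mu'/z$, with the upper sign if the new edge precedes the end. The new zero is at $z=\mp\delta-\delta^2\mu'/(\gamma k)+o(\delta^2)$. The triangle is counterclockwise when $\Im(\mu'/k)>0$.
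\end{enumerate}

The positions follow from Hurwitz's theorem after rescaling by $\delta$ or $\delta^2$. In each case the orientation of the triangle puts the new zero in the lower half plane. The old zeros move only slightly, so $g_\delta$ is stable. If $\Omega$ is a single triangle, the first or second construction applied to $g_0=\mu/z$ starts the induction.

Let $\Omega'$ be the polygon of $g_\delta$. By Appendix \ref{apprigid} it is the same for all small $\delta$. It has the same boundary as $\Omega$, and we must show that $\Omega'=\Omega$. The maps $\Sigma\to\Omega'$ are uniformly Lipschitz on compact subsets of the closed half plane away from the poles of $g_0$. A subsequence converges as $\delta\to0$. The limit gives a $1$-Lipschitz map $\Omega_0\to\Omega'$ which commutes with the maps to $\C$ and preserves the labels of the finite vertices. Every finite diagonal of the triangulation of $\Omega$ lies in $\Omega_0$. It therefore yields a chord of $\Omega'$ with the same end points.

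The finite diagonals cut $\Omega$ into finite triangles and fans of half-strips, one fan for each end. If we truncate the ends, each piece is bounded by a simple counterclockwise curve in $\C$. The corresponding loop in $\Omega'$ is thus simple. By the argument principle it is positively oriented, and the disc it bounds maps isometrically onto the piece. These loops add up to the boundary of the truncated $\Omega'$, so the discs tile it. Hence $\Omega'=\Omega$.

\end{document}
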